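\documentclass{article}
\usepackage[a4paper,textwidth=15cm,textheight=22.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\flip}[1]{\overline{#1}}
\newcommand{\scy}{\mathrm{sc}}
\newcommand{\scmax}{\scy_{\mathrm{max}}}

\title{Chains, Path Covers, and Point Sets with many Spanning Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that there are sets of $n$ points in the plane with $\Omega(5^n)$ crossing-free spanning cycles, also known as simple polygonizations.
The previous lower bound of $\Omega(4.64^n)$, due to Garc\'ia, Noy, and Tejel, dates from 1995.

Our point sets are chains in the sense of Rutschmann and Wettstein.
Like the Koch chain, they are built by repeated doubling with sums and flips.
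The cycles are assembled from paths whose ends remain visible, by a sweep that joins these paths in many ways no matter how their ends are paired up.
The analysis of the sweep comes down to twelve inequalities that can be checked by hand.
\end{abstract}

\section{Introduction}

Consider a set $P$ of $n$ points in the plane, no three on a line and no two on a vertical line.
Graphs on $P$ are drawn with straight edges, and they are \emph{crossing-free} if any two edges are disjoint or meet only in a shared endpoint.
A \emph{spanning cycle} of $P$ is a crossing-free cycle through all of its points, that is, a simple polygon with vertex set $P$.

\subparagraph{Spanning cycles.}

Write $\scy(P)$ for the number of spanning cycles of $P$.
Points in convex position have only one, so the interesting extremal quantity is
\[
  \scmax(n) = \max_{P \colon |P| = n} \scy(P).
\]
Newborn and Moser~\cite{newborn} asked for its growth in 1980.
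Two years later, Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{ajtai} showed that it is only exponential.
The base of their bound has been lowered many times; for example, Sharir, Sheffer, and Welzl~\cite{ssw} obtained $\scmax(n) = O(54.55^n)$.

On the side of constructions, Newborn and Moser gave point sets with $\Omega(2.15^n)$ spanning cycles.
Akl~\cite{akl} obtained $\Omega(2.27^n)$, and Hayward~\cite{hayward} obtained $\Omega(3.26^n)$.
In 1995, Garc\'ia, Noy, and Tejel~\cite{gnt} showed that the \emph{double chain} has $\Omega(4.64^n)$ spanning cycles.
The same paper set records for several other kinds of crossing-free graphs.
Those for triangulations~\cite{rw}, perfect matchings~\cite{ar}, spanning trees~\cite{hm}, and all crossing-free graphs~\cite{hps} have since been surpassed.
To our knowledge, the one for spanning cycles has not.
We improve it here.

\begin{theorem}\label{thm:main}
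  We have $\scmax(n) = \Omega(5^n)$.
\end{theorem}

This does not determine the growth rate of $\scmax(n)$, which remains open.
Nor do we claim that our point sets have more spanning cycles than the double chain, for which the upper bound in~\cite{gnt} is $O(5.61^n)$.

\subparagraph{Chains.}

We work in the framework that Rutschmann and Wettstein~\cite{rw} developed in order to find point sets with $\Omega(9.08^n)$ triangulations.
A \emph{chain} is a sequence of points, ordered from left to right, such that the edges between consecutive points belong to every triangulation.
No segment between two of the points crosses these \emph{chain edges}.
Every other edge is therefore an \emph{upper edge} or a \emph{lower edge}, depending on the side of the chain edges on which it runs.
We write $|C|$ for the number of points of a chain $C$.

Three ideas of~\cite{rw} carry over to our problem.
First, chains can be flipped, and they can be concatenated so that the new edges are all upper edges or all lower edges.
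Second, one should count partial structures, sorted by how much of them is visible from one side.
Third, these operations can be nested recursively, as in the Koch chain, without any concern about realizability.

What does not carry over is the product formula.
The upper and lower parts of a triangulation can be chosen independently, whereas the two parts of a spanning cycle must fit together into a single component.

\subparagraph{Path covers.}

Our partial structures are the following.
We say that an edge of a chain \emph{covers} the points that lie strictly between its endpoints in the left-to-right order.

\begin{definition}\label{def:cover}
  A \emph{path cover} of a chain $C$ is a crossing-free graph on $C$ whose components are paths, possibly single points.
  A point of degree $d$ has $2-d$ \emph{ends}, and the two ends of a path are \emph{partners}.
  The path cover is \emph{upper (lower)} if none of its upper (lower) edges covers a point with an end.
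  We denote by $u_k(C)$ the number of upper path covers of $C$ with $k$ paths.
\end{definition}

The visibility condition is analogous to that of the down-free matchings of Asinowski and Rote~\cite{ar}.
Path covers of points in convex position already underlie both bounds for the double chain in~\cite{gnt}.
The lower bound there is what one gets by allowing just one pairing of the ends, in which every end is next to its partner.
We allow all pairings, and we adapt the rest of the cycle to the pairing at hand.

To keep track of the trade-off between points and paths, we fix the constant $\xi = 0.721$ and define the \emph{weight}
\[
  \omega_k(C) = u_k(C) \cdot \xi^k \cdot 5^{-|C|}.
\]
In Section~\ref{sec:covers} we show that chains in convex position have exponentially large weight for a suitable~$k$.
This is not yet enough, because closing $k$ paths into one cycle in the obvious way takes up to $2k$ further points, which costs more than we have gained.

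\subparagraph{The doubling construction.}

The remedy is to place a chain next to a flipped copy of itself and to append a row of points that joins many of their paths.
This essentially squares the weight, while the number of paths grows by a factor smaller than two.

\begin{theorem}\label{thm:doubling}
  For every chain $D$ and every $k \geq 210$, there are a chain $D'$ and an integer $k'$ with
  \begin{align*}
    1 \leq k' \leq 1.98\,k, && \omega_{k'}(D') \geq \frac{\omega_k(D)^2}{10^7\,k^3}.
  \end{align*}
\end{theorem}

After finitely many doublings, the paths are so few in relation to the weight that we can afford to close them in the obvious way.
The lengths of the rows are chosen by the pigeonhole principle, and we make no attempt to control the constant hidden in Theorem~\ref{thm:main}.

The row is processed by a sweep, which we describe and analyze in Section~\ref{sec:sweep}.
Sweeping while recording how the open ends are paired is a standard technique in the enumeration of meanders~\cite{jensen,albert}.
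Our lower bound for the sweep uses a positive test function on the states, as in the Collatz--Wielandt formula.
Section~\ref{sec:doubling} then proves both theorems.

\section{Path Covers of Chains}
\label{sec:covers}

\subsection{Flips and Sums}

The sides on which the edges of a chain run determine its order type, and hence its crossing-free graphs~\cite{rw}.
By a \emph{copy} of a chain we mean any chain with the same upper and lower edges.
The following is the only other result that we need from the literature.

\begin{proposition}[Rutschmann and Wettstein~\cite{rw}]\label{prop:sums}
  Let $C$, $C_1$, and $C_2$ be chains.
  \begin{itemize}
    \item Reflecting $C$ in a horizontal line gives a chain $\flip{C}$ with upper and lower edges exchanged.
    \item There is a chain $C_1 \vee C_2$ that consists of a copy of $C_1$ followed by a copy of $C_2$, sharing one point, in which all edges not contained in one of the copies are upper edges.
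    \item There is a chain $C_1 \wedge C_2$ of the same form in which all such edges are lower edges.
  \end{itemize}
\end{proposition}

We prefer summands that do not share a point.
With $E$ denoting the chain on two points, we therefore put
\begin{align*}
  C_1 \curlyvee C_2 = C_1 \vee E \vee C_2, && C_1 \curlywedge C_2 = C_1 \wedge E \wedge C_2.
\end{align*}
Both chains have $|C_1| + |C_2|$ points.
Apart from one chain edge, all edges between $C_1$ and $C_2$ are upper edges in the first chain and lower edges in the second.

For $m \geq 2$, let $R_m = E \wedge \dots \wedge E$ be the \emph{concave chain} with $m$ points.
It is in convex position and has no upper edges.
For example, the double chain is $R_m \curlyvee R_m$.

\subsection{Crossings}

In a chain, crossings can be ruled out without looking at coordinates.

\begin{lemma}\label{lem:crossing}
  Suppose that the edges $p_ip_j$ and $p_kp_l$ of a chain cross, where $i<j$, $k<l$, and $i \leq k$.
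  Then they are both upper edges or both lower edges, and $i<k<j<l$.
\end{lemma}

\begin{proof}
  Chain edges are never crossed, and they separate the upper edges from the lower edges.
  So we may assume by symmetry that both edges are upper edges.
  If $i = k$, they share an endpoint.
  If $j \leq k$, a vertical line separates them.
  If $i<k<l\leq j$, then $p_k$ and $p_l$ lie on or below the line through $p_i$ and $p_j$.
  None of these cases allows a crossing.
\end{proof}

\subsection{Concave Chains}

The next lemma is a weighted version of the count behind the upper bound in~\cite{gnt}.
It provides the starting point of our construction.

\begin{lemma}\label{lem:start}
  For infinitely many $n$, there is a $k$ with $1 \leq k \leq n$ and $\ln \omega_k(R_n) \geq 10^{-5} n$.
\end{lemma}

\begin{proof}
  Every path cover of $R_n$ is an upper path cover.
  Let $f_n = \sum_k u_k(R_n)\,\xi^k$ for $n \geq 2$, let $f_0 = 1$ and $f_1 = \xi$, and put $F(z) = \sum_n f_n z^n$.

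  A set of $j \geq 2$ points in convex position has $j2^{j-3}$ crossing-free spanning paths.
  Indeed, there are $j$ choices for the first point and two choices for each of the next $j-2$ points, and every path is obtained twice.
  Including the case $j=1$, the generating function of these paths is
  \[
    S(y) = y + \sum_{j \geq 2} j2^{j-3}y^j = \frac{3y}{4} + \frac{y}{4(1-2y)^2},
  \]
  which diverges for $y \geq 1/2$.
  If the path through the first point of $R_n$ has $j$ points, then it splits the other points into $j$ possibly empty intervals, which are covered independently.
  Hence,
  \[
    F(z) = 1 + \xi \cdot S(zF(z)).
  \]

  Suppose that $F$ converges at some $z>0$.
  Then $y = zF(z)$ lies in $(0,1/2)$, and
  \[
    \frac{1}{z} = \frac{F(z)}{y} = g(y), \qquad \text{where } \; g(y) = \frac{1}{y} + \xi\left(\frac34 + \frac{1}{4(1-2y)^2}\right).
  \]
  The function $g$ is convex on $(0,1/2)$, with derivative $g'(y) = -y^{-2} + \xi(1-2y)^{-3}$.
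  We compute
  \begin{align*}
    g'(0.298) < -0.3, && 0 < g'(0.3) < 0.155, && g(0.3) > 5.00064.
  \end{align*}
  So the minimum of $g$ is attained in $[0.298, 0.3]$, and it exceeds $5.00064 - 0.002 \cdot 0.155 > 5.0003$.

  It follows that $F$ diverges at $z = 1/5.0003$, and thus $f_n \geq 5.0002^n$ for infinitely many $n$.
  For each such $n$, some $k$ satisfies $\omega_k(R_n) \geq 1.00004^n/n$.
  This proves the claim once $n$ is large enough.
\end{proof}

\section{Sweeping a Row}
\label{sec:sweep}

Let $L$ be a chain with a given lower path cover, and let $U$ be a chain with a given upper path cover.
We want to extend the two covers to the chain
\[
  L \curlywedge (U \curlyvee R_m),
\]
whose last part $R_m$ we call the \emph{row}.
We also allow $L$ to be absent.
Chain edges aside, all edges from the row to $U$ are upper edges, while all edges within the row or from the row to $L$ are lower edges.
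This does not depend on $m$, so we may process the row from left to right and decide on its length afterwards.

\subsection{Moves}

During the sweep, the ends of the current paths are kept on two stacks.
Initially, the \emph{lower stack} holds the ends in $L$ and the \emph{upper stack} holds the ends in $U$, each sorted so that the rightmost end is on top.
Starting from the top, we denote the ends on the lower stack by $a_1,a_2,\dots$ and those on the upper stack by $b_1,b_2,\dots$.
We write $e \sim e'$ if the ends $e$ and $e'$ are partners.
The two stacks together with this relation form the \emph{state}.

A \emph{move} at the next row point $r$ removes at most two ends from the tops of the stacks and connects $r$ to the points of these ends.
The remaining ends of $r$ are pushed onto the lower stack.
There are six moves.
\begin{itemize}
  \item A \emph{pass} connects $r$ to $a_1$. The state does not change.
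  \item A \emph{shift} connects $r$ to $b_1$. In effect, $b_1$ moves to the top of the lower stack.
  \item An \emph{opening} connects $r$ to nothing. Two new partners appear on the lower stack.
  \item The \emph{lower}, \emph{mixed}, and \emph{upper join} connect $r$ to the pairs $\{a_1,a_2\}$, $\{a_1,b_1\}$, and $\{b_1,b_2\}$, respectively.
  The two joined ends disappear, their partners become partners of each other, and all other partners stay as they are.
\end{itemize}
A move is \emph{legal} if the ends it needs exist and it does not join two partners.
We write $d(M)$ for the change in the number of paths caused by the move $M$.
This is $+1$ for an opening, $-1$ for a join, and $0$ otherwise.

For tidying up after the last move, we need one further operation.
A \emph{lift} connects $r$ to $a_1$ and pushes the other end of $r$ onto the upper stack.

\begin{lemma}\label{lem:valid}
  Any sequence of legal moves, followed by any number of lifts, produces a path cover of the points processed so far.
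  It is an upper path cover if the lower stack is empty, and a lower path cover if the upper stack is empty.
\end{lemma}

\begin{proof}
  We maintain the invariant that both stacks are sorted by position, that no lower edge covers an end on the lower stack, and that no upper edge covers an end on the upper stack.
  This holds initially.

  Consider a new edge from $r$ to the point $v$ of the top end of the lower stack.
  It is a lower edge or a chain edge.
  Since $r$ is the rightmost point so far, Lemma~\ref{lem:crossing} says that it can only be crossed by a lower edge that covers $v$, and there is none.
  Moreover, the new edge covers no end on the lower stack, because that stack is sorted.
  The same argument applies to the upper stack, whose ends all lie in $U$ as long as no lift has occurred.
  Finally, the new ends at $r$ are not covered by any edge.
  So the invariant is preserved and no crossing arises.

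  Neither a cycle nor a double edge can arise, since partners are never joined.
  The last claim follows from the invariant.
\end{proof}

\subsection{Closing a Path Cover}

Let us first see the obvious way of turning a path cover into a spanning cycle.

\begin{lemma}\label{lem:closing}
  For every chain $U$ and all $m \geq 2k \geq 2$, we have $\scy(U \curlyvee R_m) \geq u_k(U)$.
\end{lemma}

\begin{proof}
  Take an upper path cover of $U$ with $k$ paths and sweep with $L$ absent.
  We start with a shift, so that the lower stack holds exactly one end.
  As long as there are at least two paths, we proceed as follows.
  If $b_1 \not\sim b_2$, we make the upper join.
  Otherwise the mixed join is legal, and we make it and then shift.
  In both cases, there is one path fewer and again exactly one end on the lower stack.

  After at most $2k-1$ row points, a single path is left.
  We pass until only the last row point remains, and we connect that point to $a_1$ and $b_1$.
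  As in Lemma~\ref{lem:valid}, this causes no crossing.
  The resulting spanning cycle induces the given path cover on $U$, so different covers give different cycles.
\end{proof}

\subsection{Counting Moves}

We now want to show that there are many legal moves, whatever the state.
The difficulty is that a state can forbid two of the three joins, and that we have no control over the ends deeper in the stacks.
However, a state that forbids many joins leads to states that forbid few.
We capture this by sorting the states into the seven types of Table~\ref{tab:types}, and by giving each state $\sigma$ the \emph{value} $h(\sigma)$ of its type.
Since every end has exactly one partner, every state with at least four ends on each stack has exactly one type.

\begin{table}[ht]
  \centering
  \begin{tabular}{@{}lll@{}}
    \toprule
    type & condition & value \\
    \midrule
    $X^-$ & $a_1 \sim a_2$, \; $b_1 \sim b_2$, \; $a_3 \not\sim a_4$ & 1 \\
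    $X^+$ & $a_1 \sim a_2$, \; $b_1 \sim b_2$, \; $a_3 \sim a_4$ & 1.062 \\
    $Y^-$ & $a_1 \sim b_1$, \; $a_2 \not\sim a_3$ & 1.28 \\
    $W$   & $a_1 \not\sim a_2$, \; $b_1 \sim b_2$ & 1.295 \\
    $Z$   & $a_1 \sim a_2$, \; $b_1 \not\sim b_2$ & 1.365 \\
    $Y^+$ & $a_1 \sim b_1$, \; $a_2 \sim a_3$ & 1.46 \\
    $N$   & $a_1 \not\sim a_2$, \; $a_1 \not\sim b_1$, \; $b_1 \not\sim b_2$ & 1.5 \\
    \bottomrule
  \end{tabular}
  \caption{The seven types of states, in order of increasing value.}
  \label{tab:types}
\end{table}

\begin{proposition}\label{prop:moves}
  Let $\sigma$ be a state with at least six ends on each stack, and let $M\sigma$ denote the state after the move $M$. Then,
  \[
    \sum_{M \text{ legal}} \xi^{d(M)} \cdot h(M\sigma) \geq 5 \cdot h(\sigma).
  \]
\end{proposition}

\begin{proof}
  The pass contributes $h(\sigma)$, so the other five moves have to contribute at least $4h(\sigma)$.
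  Table~\ref{tab:cases} distinguishes twelve cases, which cover all states.
  For every legal move, it names a type whose value is a lower bound on $h(M\sigma)$.
  The resulting sum is at least $4h(\sigma)$ in every case.
  In case~1, for instance, it is $0.721 \cdot 1.062 + 1.46 + 1.28/0.721 > 4.001$.

  \begin{table}[ht]
    \centering
    \small
    \begin{tabular}{@{}rllcccccrr@{}}
      \toprule
      & & & & & \multicolumn{3}{c}{join} & & \\
      \cmidrule(lr){6-8}
      & type & further condition & opening & shift & lower & mixed & upper & sum & $4h(\sigma)$ \\
      \midrule
      1  & $X^-$ &                                       & $X^+$ & $Y^+$ & --    & $Y^-$ & --    & 4.001 & 4.000 \\
      2  & $X^+$ &                                       & $X^+$ & $Y^+$ & --    & $Y^+$ & --    & 4.250 & 4.248 \\
      3  & $Y^-$ & $a_2 \sim b_2$                        & $Z$   & $Z$   & $X^-$ & --    & $X^-$ & 5.123 & 5.120 \\
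      4  & $Y^-$ & $a_2 \not\sim b_2$                    & $Z$   & $X^-$ & $Z$   & --    & $X^-$ & 5.264 & 5.120 \\
      5  & $Y^+$ & $b_2 \sim b_3$                        & $Z$   & $X^+$ & $Y^-$ & --    & $Y^+$ & 5.846 & 5.840 \\
      6  & $Y^+$ & $b_2 \not\sim b_3$                    & $Z$   & $Z$   & $Y^-$ & --    & $W$   & 5.920 & 5.840 \\
      7  & $Z$   & $b_2 \sim b_3$, $b_1 \sim a_3$        & $Z$   & $W$   & --    & $X^-$ & $Z$   & 5.559 & 5.460 \\
      8  & $Z$   & $b_2 \sim b_3$, $b_1 \not\sim a_3$    & $Z$   & $W$   & --    & $W$   & $X^-$ & 5.462 & 5.460 \\
      9  & $Z$   & $b_2 \not\sim b_3$                    & $Z$   & $N$   & --    & $Z$   & $X^-$ & 5.764 & 5.460 \\
      10 & $W$   & $a_2 \sim a_3$, $a_1 \sim b_3$        & $X^-$ & $Y^-$ & $W$   & $X^-$ & --    & 5.184 & 5.180 \\
      11 & $W$   & otherwise                             & $X^-$ & $Y^-$ & $X^-$ & $W$   & --    & 5.184 & 5.180 \\
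      12 & $N$   &                                       & $Z$   & $X^-$ & $X^-$ & $X^-$ & $X^-$ & 6.145 & 6.000 \\
      \bottomrule
    \end{tabular}
    \caption{
      The cases in the proof of Proposition~\ref{prop:moves}. A dash marks an illegal move.
      In the sums, which are rounded down, an opening has factor $\xi$, a shift has factor $1$, and a join has factor $1/\xi$.
    }
    \label{tab:cases}
  \end{table}

  It remains to justify the entries.
  Those equal to $X^-$ need no argument, since this type has the smallest value.
  In what follows, ends keep the names that they have in $\sigma$.

  An opening leads to type $Z$ if $b_1 \not\sim b_2$, and it leads to type $X^+$ if $b_1 \sim b_2$ and $a_1 \sim a_2$.
  After a shift, the lower stack begins with $b_1,a_1,a_2,a_3$ and the upper stack begins with $b_2,b_3$, and the new type can be read off from Table~\ref{tab:types}.
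  For the joins, we argue as follows.
  \begin{itemize}
    \item \emph{Cases 1 and 2.}
    The mixed join makes the new top ends $a_2$ and $b_2$ partners.
    The result is of type $Y^+$ if $a_3 \sim a_4$, and of type $Y^-$ otherwise.

    \item \emph{Case 4.}
    The lower join gives $b_1$ the former partner of $a_2$, which is neither $a_3$ nor $b_2$.
    The result is of type $Z$ or $N$.

    \item \emph{Cases 5 and 6.}
    The lower join makes $a_3$ and $b_1$ partners, which yields $Y^-$ or $Y^+$.
    The upper join gives $a_1$ the former partner of $b_2$.
    In case~5, this is $b_3$, and $a_2 \sim a_3$ still holds, so we get $Y^+$.
    In case~6, it is neither $b_3$ nor $a_2$, so we get $W$ or $N$.

    \item \emph{Case 7.}
    The upper join makes $b_3$ a partner of $a_3$, and hence not of $b_4$.
    Since $a_1 \sim a_2$ still holds, we get $Z$.

    \item \emph{Cases 8 and 9.}
    After the mixed join, the top ends are $a_2$ and $b_2$, and $a_2$ has the former partner of $b_1$, which is not $b_2$.
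    In case~8, it is not $a_3$ either, and $b_2 \sim b_3$, so we get $W$.
    In case~9, we still have $b_2 \not\sim b_3$, so we get $Z$ or $N$.

    \item \emph{Case 10.}
    The lower join makes $a_3$ a partner of $b_3$, and hence not of $a_4$.
    Since $b_1 \sim b_2$ still holds, we get $W$.

    \item \emph{Case 11.}
    After the mixed join, the top ends are $a_2$ and $b_2$, and $b_2$ has the former partner of $a_1$, which is not $a_2$.
    This rules out $Y^-$ and $Y^+$.
    The types $X^-$ and $X^+$ would require $a_2 \sim a_3$ and $a_1 \sim b_3$ in $\sigma$, which is case~10.
    So we get $W$, $Z$, or $N$. \qedhere
  \end{itemize}
\end{proof}

\section{The Doubling Construction}
\label{sec:doubling}

Proposition~\ref{prop:moves} applies only while both stacks are well filled, and it does not tell us which of them will run out first.
This is the reason for doubling.
We fill each stack from its own copy of the chain $D$ and stop as soon as either one runs low.
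All remaining ends can then be collected on one side, and a flip makes this the upper side if necessary.

\subsection{Proof of Theorem~\ref{thm:doubling}}

The chain $D'$ will be
\[
  D_m = \flip{D} \curlywedge (D \curlyvee R_m)
\]
or its flip, for a suitable $m$.
There are $u_k(D)^2$ ways to choose a lower path cover of $\flip{D}$ and an upper path cover of $D$, each with $k$ paths.
Fix one such choice for now.
Initially, both stacks hold $2k$ ends.

\subparagraph{A random sweep.}

As long as both stacks hold at least six ends, we make a random legal move.
In the state $\sigma$, the move $M$ is chosen with probability proportional to $\xi^{d(M)}h(M\sigma)$.
Let $\tau$ be the number of moves made, and let $k_i$ be the number of paths after $i$ moves, so that $k_0 = 2k$.

By Proposition~\ref{prop:moves}, the probability of $M$ is at most $\xi^{d(M)}h(M\sigma)/(5h(\sigma))$.
Along a run of the sweep, these bounds telescope.
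Since all values lie between $1$ and $1.5$, any particular finite run has probability at most
\begin{equation}\label{eq:run}
  1.5 \cdot 5^{-\tau} \cdot \xi^{k_\tau - 2k}.
\end{equation}

\subparagraph{The number of paths.}

The end $a_1$ cannot be a partner of both $a_2$ and $b_1$, so some join is always legal.
Before normalization, this join has weight at least $1/\xi$, the opening has weight at most $1.5\,\xi$, and all moves together have weight at most $1.5\,(2 + \xi + 3/\xi)$.
Hence, in every state, the expected change in the number of paths is at most
\[
  -\frac{1/\xi - 1.5\,\xi}{1.5\,(2 + \xi + 3/\xi)} < -\frac{1}{40}.
\]
The process $k_i + i/40$, stopped at time $\tau$, is thus a non-negative supermartingale.
It follows that $\tau$ is almost surely finite and that $k_\tau + \tau/40$ has expectation at most $2k$.

Call a run \emph{good} if $k_\tau + \tau/40 < 2k+1$.
By Markov's inequality, the sweep is good with probability at least $1/(2k+1) \geq 1/(3k)$.
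Together with~\eqref{eq:run}, this gives
\begin{equation}\label{eq:good}
  \sum_{\text{good runs}} 5^{-\tau} \cdot \xi^{k_\tau - 2k} \geq \frac{1}{4.5\,k}.
\end{equation}

A move removes at most two ends from a stack, so $\tau \geq k-2$.
Using $k \geq 210$, we find that every good run satisfies
\begin{align*}
  1 \leq k_\tau < 2k + 1 - \frac{k-2}{40} \leq 1.98\,k, && \tau + 5 < 80k + 45 \leq 81k.
\end{align*}

\subparagraph{Collecting the ends.}

At time $\tau$, one of the stacks holds at most five ends.
If this is true of the upper stack, we empty it by shifts.
Otherwise, we empty the lower stack by lifts.
In total, we have then used $m$ row points, where $\tau \leq m \leq \tau + 5$.
By Lemma~\ref{lem:valid}, the result is a lower or an upper path cover of $D_m$ with $k_\tau$ paths.

This path cover determines the two covers that we started from, as they are the subgraphs induced on $\flip{D}$ and $D$.
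It also determines the run.
Indeed, each move can be read off from the edges that lead from its row point to the left, and the moves determine when the sweep stops.

We now sum~\eqref{eq:good} over all $u_k(D)^2$ initial choices.
Using $|D_m| = 2|D| + m$ and $m \leq \tau + 5$, we obtain
\[
  \sum 5^{-|D_m|} \cdot \xi^{k_\tau} \geq \frac{\omega_k(D)^2}{5^5 \cdot 4.5\,k},
\]
where the sum ranges over all initial choices and all their good runs.
Group the terms by $m$, by $k_\tau$, and by the stack that was emptied.
There are at most $81k \cdot 2k \cdot 2 = 324k^2$ groups, and $5^5 \cdot 4.5 \cdot 324 < 10^7$.
So some group contributes at least $\omega_k(D)^2/(10^7k^3)$.

Let $k'$ be the value of $k_\tau$ in this group.
Let $D' = D_m$ if the lower stack was emptied, and let $D' = \flip{D_m}$ otherwise.
The terms of the group correspond to distinct upper path covers of $D'$ with $k'$ paths, so their sum is at most $\omega_{k'}(D')$.
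This proves Theorem~\ref{thm:doubling}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a constant $\ell_0 \geq 840$ such that $\ln\bigl(10^7 (10^5\ell)^3\bigr) \leq \ell/100$ for all $\ell \geq \ell_0$.
Call a pair $(D,k)$ \emph{admissible} if $\ell = \ln \omega_k(D)$ satisfies $\ell \geq \ell_0$ and $1 \leq k \leq 10^5 \ell$.
By Lemma~\ref{lem:start}, there is an admissible pair in which $D$ is a concave chain.

\subparagraph{Repeated doubling.}

Suppose that $(D,k)$ is admissible and that $\ell < 4k$.
Then $k > 210$, and Theorem~\ref{thm:doubling} yields a pair $(D',k')$ with
\begin{align*}
  \ln \omega_{k'}(D') \geq 2\ell - \ln(10^7k^3) \geq 1.99\,\ell, && k' \leq 1.98\,k.
\end{align*}
The new pair is again admissible, and the ratio $\ell/k$ has grown by a factor of at least $1.99/1.98$.
After finitely many steps, we therefore reach a pair $(D,k)$ with $\ell \geq 4k$.
Since $\xi < 1$ and $e^4 > 25$, it satisfies
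\[
  u_k(D) \geq 5^{|D|} \cdot e^{4k} \geq 5^{|D| + 2k}.
\]

\subparagraph{The final chain.}

From now on, $D$ and $k$ are fixed, and so is $c = |D| + 2k$.
Given any $n \geq c$, put $t = \lfloor n/c \rfloor$ and $m = n - t|D|$, so that $m \geq 2tk$.
Consider the chain
\[
  U = \underbrace{D \curlywedge \dots \curlywedge D}_{\text{$t$ copies}}.
\]
Any choice of upper path covers for the $t$ copies is an upper path cover of $U$, and hence $u_{tk}(U) \geq u_k(D)^t \geq 5^{tc}$.
The chain $U \curlyvee R_m$ has exactly $n$ points, and Lemma~\ref{lem:closing} gives
\[
  \scmax(n) \geq \scy(U \curlyvee R_m) \geq 5^{tc} > 5^{n-c}.
\]
This proves Theorem~\ref{thm:main}. \qed

\end{document}
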